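\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\bx}{{\bf x}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bX}{{\bf X}}
\newcommand{\kn}{(k^*)^n}
\newcommand{\Kn}{(K^*)^n}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Linear equations in a multiplicative group of functions]
{Linear equations in a multiplicative group of functions:
a short proof of the Evertse--Zannier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $K$ is a field of characteristic $0$ and $n\geq 2$ is an integer.
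We regard $\Kn$ as a group under multiplication of coordinates.
Given a subgroup $\Gamma$ of $\Kn$ and coefficients $a_1,\ldots,a_n\in K^*$,
we study the equation
\begin{equation}\label{eq:main}
a_1x_1+\cdots+a_nx_n=1,\qquad \bx=(x_1,\ldots,x_n)\in\Gamma .
\end{equation}
A solution is called \emph{non-degenerate} if $\sum_{i\in I}a_ix_i\neq 0$
whenever $\emptyset\neq I\subsetneq\{1,\ldots,n\}$.
By a theorem of Evertse, Schlickewei and Schmidt \cite{ESS}, the number of
such solutions is bounded in terms of $n$ and the rank of $\Gamma$.

Over function fields one counts solutions up to constant factors. Suppose that
$K$ contains an algebraically closed field $k$ and that $\Gamma\supset\kn$.
The rank of $\Gamma/\kn$ is the least $r$ for which there are
$\bg_1,\ldots,\bg_r\in\Gamma$ such that every element of $\Gamma$ has a
positive power in the group generated by $\kn$ and $\bg_1,\ldots,\bg_r$.
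Evertse and Zannier \cite{EZ} showed that if this rank is finite and positive,
then the non-degenerate solutions of \eqref{eq:main} belong to at most
\begin{equation}\label{eq:EZ}
\sum_{i=2}^{n+1}\binom{i}{2}^r-n+1
\end{equation}
cosets of $\kn$. The purpose of this note is to give a short proof of their
theorem. It turns out that the last term of the sum suffices.

\begin{theorem}
Let $K$ be a transcendental extension, of any transcendence degree, of an
algebraically closed field $k$ of characteristic $0$. Let $n\geq 2$ and
$a_1,\ldots,a_n\in K^*$. Suppose that $\Gamma$ is a group with
$\kn\subset\Gamma\subset\Kn$ and that $\rank(\Gamma/\kn)=r$ is finite.
Then the non-degenerate solutions of \eqref{eq:main} belong to at most
\begin{equation}\label{eq:new}
\binom{n+1}{2}^r
\end{equation}
cosets of $\kn$.
\end{theorem}

The quantity \eqref{eq:EZ} exceeds \eqref{eq:new} by
$\sum_{i=2}^{n}\big(\binom{i}{2}^r-1\big)\geq 0$, so the Theorem contains the
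result of \cite{EZ}. For $n=2$ both bounds equal $3^r$, a bound which goes back
to Zannier \cite{Z} for groups of the form $\Gamma_1\times\Gamma_1$.
For $n\geq 3$ and $r\geq 1$ the bound \eqref{eq:new} is strictly smaller.

The idea of viewing a Wronskian as a polynomial in the unknown exponents, and of
counting solutions by means of its degree, is due to Bombieri, Mueller and
Zannier \cite{BMZ} for one exponent and to Zannier \cite{Z} for several.
It underlies \cite{EZ}, and it underlies our proof as well. In \cite{EZ} the
argument has four stages. A lemma of \cite{Z} distributes the exponents over
finitely many classes. An induction on partitions then shows that the
non-degenerate exponents form a finite set. These are counted separately for
each possible dimension of the space spanned by the terms of the equation.
Finally, a specialization argument passes from transcendence degree $1$ to the
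general case.

We replace these stages by one statement, Lemma \ref{lem:key} below. It says that
on a variety of exponents of positive dimension, a largest Wronskian that does
not vanish identically must vanish at every non-degenerate solution.
The reason is that along a curve of exponents the logarithmic derivative of some
term of the equation has a pole at infinity, while the logarithmic derivatives
of the coefficients in a linear relation have none. This forces a subsum to
vanish. B\'ezout's theorem now gives finiteness and the bound simultaneously,
and the transcendence degree plays no role. Nothing from \cite{BMZ}, \cite{Z}
or \cite{EZ} is assumed. Beyond basic facts on curves and derivations, we need
only B\'ezout's theorem for a variety and a hypersurface.

The other ingredients are also well known. Logarithmic derivatives have been
combined with B\'ezout estimates for general subvarieties of tori by Buium
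\cite{Bu}, Hrushovski and Pillay \cite{HP} and Binyamini \cite{Bi}.
Differentiating a linear relation to obtain equations for its coefficients is
the usual way to prove the Wronskian criterion. Comparing poles with those of a
logarithmic derivative is familiar from work on Liouville's theorem on
elementary integrals; see Rosenlicht \cite{R}.

As in \cite{EZ}, the Theorem yields a covering of the solutions by subspaces.

\begin{corollary}
Under the hypotheses of the Theorem, at most $\binom{n+1}{2}^r+2^n-n-2$ proper
linear subspaces of $K^n$ are needed to cover all solutions of \eqref{eq:main}
for which $(a_1x_1,\ldots,a_nx_n)\notin\kn$.
\end{corollary}

Section 2 contains a counting result valid in any field with a derivation.
The Theorem is derived from it in Section 3, and the Corollary follows in
Section 4.

\section{Results for fields with a derivation}

In this section $k$ is algebraically closed of characteristic $0$, $K$ is any
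extension of $k$, and $D$ is a derivation of $K$ that vanishes on $k$.
We allow $D$ to have constants outside $k$.

Let $r\geq 0$ and $\bb_0,\bb_1,\ldots,\bb_r\in K^n$, and assume that
$\bb_1,\ldots,\bb_r$ are linearly independent over $k$.
With indeterminates $\bX=(X_1,\ldots,X_r)$, define
$\ell_0,\ldots,\ell_n\in K[\bX]$ by
\[
\ell_0=0,\qquad (\ell_1,\ldots,\ell_n)=\bb_0+X_1\bb_1+\cdots+X_r\bb_r .
\]
Let $S$ be the set of $\bu\in k^r$ for which there exist
$f_0,\ldots,f_n\in K^*$ satisfying
\begin{gather}
Df_i=\ell_i(\bu)f_i\quad(0\leq i\leq n),\qquad f_0+\cdots+f_n=0,
\label{eq:S1}\\
\sum_{i\in I}f_i\neq 0\quad\text{whenever }
\emptyset\neq I\subsetneq\{0,\ldots,n\}.
\label{eq:S2}
\end{gather}
Our aim is to bound $|S|$.

Extend $D$ to $K(\bX)$ by $DX_1=\cdots=DX_r=0$, and define $P_{ji}\in K[\bX]$
for $j\geq 0$, $0\leq i\leq n$ by
\[
P_{0i}=1,\qquad P_{j+1,i}=DP_{ji}+\ell_iP_{ji}.
\]
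Then $\deg P_{ji}\leq j$. Evaluation at a point of $k^r$ commutes with $D$, so
\eqref{eq:S1} implies $D^jf_i=P_{ji}(\bu)f_i$, and hence
\begin{equation}\label{eq:rel}
\sum_{i=0}^nP_{ji}(\bu)f_i=0\qquad(j\geq 0).
\end{equation}
For a non-empty subset $B$ of $\{0,\ldots,n\}$ we introduce the normalized
Wronskian
\[
W_B=\det\,(P_{ji})_{0\leq j<|B|,\ i\in B}\in K[\bX].
\]
Its total degree is at most $0+1+\cdots+n=\binom{n+1}{2}$.

We shall twice use that any $F\in K[\bX]$ can be written as a finite sum
\begin{equation}\label{eq:split}
F=\sum_\nu e_\nu F_\nu ,\qquad F_\nu\in k[\bX],\quad \deg F_\nu\leq\deg F,
\end{equation}
with $e_\nu\in K$ linearly independent over $k$. A point of $k^r$ is a zero of
$F$ precisely when it is a zero of every $F_\nu$.

The first lemma recalls that an affine curve has a branch at infinity.

\begin{lemma}\label{lem:branch}
Let $C\subset k^r$ be an irreducible curve. There is a vector of Laurent series
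$\bv\in k((z))^r$, not in $k[[z]]^r$, such that a polynomial $F\in K[\bX]$
vanishes on $C$ if and only if $F(\bv)=0$ in $K((z))$.
\end{lemma}

\begin{proof}
Some coordinate function is non-constant on $C$, so it has a pole on the smooth
projective model of $C$. Expansion in a local parameter $z$ at this pole embeds
$k(C)$ in $k((z))$. Let $\bv$ consist of the images of the coordinate
functions. The assertion is clear for $F\in k[\bX]$. It follows in general from
\eqref{eq:split}, since comparing coefficients of powers of $z$ shows that
$F(\bv)=0$ if and only if all $F_\nu(\bv)=0$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $C\subset k^r$ be an irreducible curve and $B$ a non-empty subset of
$\{0,\ldots,n\}$. Suppose that $W_{B\cup\{m\}}$ vanishes on $C$ for every
$m\in\{0,\ldots,n\}\setminus B$. Then $W_B$ vanishes on $S\cap C$.
\end{lemma}

\begin{proof}
Suppose that $\bu\in S\cap C$ and $W_B(\bu)\neq 0$. Put $t=|B|$ and
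$R=K[\bX,W_B^{-1}]$. The ring $R$ is stable under $D$. By Cramer's rule there
are unique $y_{im}\in R$ $(i\in B,\ 0\leq m\leq n)$ with
\begin{equation}\label{eq:cramer}
P_{jm}=\sum_{i\in B}P_{ji}\,y_{im}\qquad(0\leq j<t).
\end{equation}

Take $\bv$ as in Lemma \ref{lem:branch}, and let $D$ act on $K((z))$
coefficient by coefficient. Since $W_B(\bv)\neq 0$, evaluation at $\bv$ is a
homomorphism $R\to K((z))$, which we write as $F\mapsto\ov F$. It commutes with
$D$, because $\bv$ has its coefficients in $k$. Moreover, $\ov F=0$ implies
$F(\bu)=0$, by Lemma \ref{lem:branch} applied to the numerator of $F$.

After evaluation at $\bv$, the identity \eqref{eq:cramer} holds also for $j=t$.
For $m\in B$ this is trivial, since then $y_{im}$ is $1$ for $i=m$ and $0$
otherwise. For $m\notin B$ it follows from $\ov W_{B\cup\{m\}}=0$, because
column operations give
\[
W_{B\cup\{m\}}=\pm W_B\cdot\Big(P_{tm}-\sum_{i\in B}P_{ti}\,y_{im}\Big).
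\]
Apply the operator $D+\ov\ell_m$ to the $j$-th of these evaluated identities
and subtract the $(j+1)$-st. By the recursion for the $P_{ji}$ we obtain
\[
\sum_{i\in B}\ov P_{ji}\,
\big(D\ov y_{im}+(\ov\ell_m-\ov\ell_i)\,\ov y_{im}\big)=0\qquad(0\leq j<t).
\]
The determinant of this system is $\ov W_B\neq 0$. Therefore
\begin{equation}\label{eq:ode}
D\ov y_{im}=(\ov\ell_i-\ov\ell_m)\,\ov y_{im}\qquad(i\in B,\ 0\leq m\leq n).
\end{equation}

Now let $I$ be the set of $i\in\{0,\ldots,n\}$ with $\ov\ell_i\in K[[z]]$.
It contains $0$. It is also a proper subset of $\{0,\ldots,n\}$. Indeed, some
negative power of $z$ occurs in $\bv$ with a non-zero coefficient
$(c_1,\ldots,c_r)\in k^r$, and the coefficient of that power in
$(\ov\ell_1,\ldots,\ov\ell_n)$ is $c_1\bb_1+\cdots+c_r\bb_r\neq{\bf 0}$.

If exactly one of $i,m$ lies in $I$, then $\ov\ell_i-\ov\ell_m$ has negative
order in $z$. But $D$ acts only on coefficients, so it cannot lower the order
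of a Laurent series. Thus \eqref{eq:ode} forces $\ov y_{im}=0$, and we have
shown that
\begin{equation}\label{eq:block}
y_{im}(\bu)=0\quad\text{if exactly one of $i,m$ lies in $I$.}
\end{equation}

Finally, choose $f_0,\ldots,f_n$ satisfying \eqref{eq:S1} and \eqref{eq:S2}.
Inserting \eqref{eq:cramer} in \eqref{eq:rel} and using $W_B(\bu)\neq 0$, we
find that $\sum_{m=0}^ny_{im}(\bu)f_m=0$ for each $i\in B$. The case $j=0$ of
\eqref{eq:cramer} says that $\sum_{i\in B}y_{im}=1$ for each $m$. Together with
\eqref{eq:block}, these two facts give
\[
\sum_{m\in I}f_m=\sum_{m\in I}\ \sum_{i\in B}y_{im}(\bu)f_m
=\sum_{i\in B\cap I}\ \sum_{m=0}^ny_{im}(\bu)f_m=0 ,
\]
which contradicts \eqref{eq:S2}.
\end{proof}

We use B\'ezout's theorem in the following form
\cite[Chapter I, Theorems 7.2 and 7.7]{H}, where the degree of an affine
variety is that of its projective closure. Let $Z\subset k^r$ be an irreducible
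closed variety of positive dimension, and let $F\in k[\bX]$ have degree at most
$d$ and not vanish identically on $Z$. Then the irreducible components of
$Z\cap\{F=0\}$, if there are any, have dimension $\dim Z-1$, and their degrees
add up to at most $d\deg Z$. In particular, by cutting repeatedly with
hyperplanes through a given point of $Z$, one sees that this point lies on an
irreducible curve in $Z$.

\begin{proposition}
We have $|S|\leq\binom{n+1}{2}^r$.
\end{proposition}

\begin{proof}
Put $d=\binom{n+1}{2}$. We prove by induction on $\dim Z$ that
\begin{equation}\label{eq:count}
|S\cap Z|\leq d^{\dim Z}\deg Z
\end{equation}
for every irreducible closed variety $Z\subset k^r$. The Proposition is the
case $Z=k^r$.

For a point $Z$ there is nothing to prove, so let $\dim Z>0$. Among the
non-empty sets $B$ for which $W_B$ does not vanish identically on $Z$, choose a
maximal one. Such sets exist, since $W_{\{0\}}=1$. Every point of $S\cap Z$
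lies on an irreducible curve in $Z$, so $W_B$ vanishes on $S\cap Z$ by Lemma
\ref{lem:key}. Decomposing $W_B$ as in \eqref{eq:split}, we obtain a polynomial
$F\in k[\bX]$ of degree at most $d$ that vanishes on $S\cap Z$ but not on all
of $Z$. Let $Z_1,\ldots,Z_s$ be the irreducible components of $Z\cap\{F=0\}$.
By the induction hypothesis and B\'ezout's theorem,
\[
|S\cap Z|\leq\sum_{\mu=1}^s|S\cap Z_\mu|
\leq d^{\dim Z-1}\sum_{\mu=1}^s\deg Z_\mu\leq d^{\dim Z}\deg Z .\qedhere
\]
\end{proof}

\section{Proof of the Theorem}

Let $\bx_1,\ldots,\bx_N$ be non-degenerate solutions of \eqref{eq:main} from
distinct cosets of $\kn$. We must show that $N\leq\binom{n+1}{2}^r$.

For each pair $p<q$, choose a coordinate $\tau_{pq}$ of $\bx_p\bx_q^{-1}$ that
is not in $k$. As $k$ is algebraically closed, $\tau_{pq}$ belongs to a
transcendence basis of $K$ over $k$. In characteristic $0$, partial
differentiation with respect to a member of such a basis extends to $K$.
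Hence, in the $k$-vector space of derivations of $K$ vanishing on $k$, those
that kill $\tau_{pq}$ form a proper subspace. A vector space over an infinite
field is not a finite union of proper subspaces. So we can fix a derivation $D$
of $K$ that vanishes on $k$ and kills none of the $\tau_{pq}$.

Consider the homomorphism
\[
\delta:\Kn\to K^n,\qquad \delta(\bx)=(Dx_1/x_1,\ldots,Dx_n/x_n).
\]
By the choice of $D$, the vectors $\delta(\bx_1),\ldots,\delta(\bx_N)$ are
distinct. Since $\delta$ is zero on $\kn$, every element of $\delta(\Gamma)$ is
a rational linear combination of $\delta(\bg_1),\ldots,\delta(\bg_r)$, with
$\bg_1,\ldots,\bg_r$ as in the definition of the rank. Thus the $k$-span of
$\delta(\Gamma)$ has a basis $\bb_1,\ldots,\bb_\rho$ with $\rho\leq r$. Put
$\bb_0=\delta(a_1,\ldots,a_n)$, and form the set $S\subset k^\rho$ of Section 2
from these data.

Let $\bx=(x_1,\ldots,x_n)$ be one of $\bx_1,\ldots,\bx_N$, and write
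$\delta(\bx)=u_1\bb_1+\cdots+u_\rho\bb_\rho$ with
$\bu=(u_1,\ldots,u_\rho)\in k^\rho$. Then $f_0=-1$ and $f_i=a_ix_i$
$(1\leq i\leq n)$ satisfy \eqref{eq:S1}. They also satisfy \eqref{eq:S2}: a
subsum vanishes together with its complement, and one of the two omits $f_0$.
Hence $\bu\in S$. Our $N$ solutions give $N$ distinct vectors $\bu$, so the
Proposition yields
\[
N\leq|S|\leq\binom{n+1}{2}^\rho\leq\binom{n+1}{2}^r .
\]
This proves the Theorem.\qed

\section{Proof of the Corollary}

We follow the deduction in \cite[Section 5]{EZ}. A degenerate solution
satisfies $\sum_{i\in I}a_ix_i=0$ for some $I\subset\{1,\ldots,n\}$ with
$2\leq|I|\leq n-1$. This accounts for $2^n-n-2$ subspaces.

Now let $\bx$ be a non-degenerate solution with some $a_ix_i\notin k$. Choose a
$k$-linear map $\varphi:K\to k$ such that $\varphi(1)=0$ and the elements
$c_i=\varphi(a_ix_i)$ are not all zero. Any solution $\bx'$ in the coset
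$\bx\cdot\kn$ has $x_i'/x_i\in k$ for all $i$. Applying $\varphi$ to the
equation $\sum_i(x_i'/x_i)\,a_ix_i=1$, we get $\sum_i(c_i/x_i)\,x_i'=0$.
So a single proper subspace of $K^n$ contains all solutions in this coset.
By the Theorem there are at most $\binom{n+1}{2}^r$ cosets to consider, and the
Corollary follows.\qed

\end{document}
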